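\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}{Conjecture}
\newtheorem{defi}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathcal{D}}

\newcommand{\panel}[3]{%
\begin{tikzpicture}[scale=1.05,font=\footnotesize]
  \coordinate (x) at (0,0); \coordinate (p) at (1,0);
  \coordinate (q) at (0,1); \coordinate (y) at (1,1);
  \coordinate (w) at (2,1); \coordinate (z) at (1,2);
  \coordinate (u) at (2,2);
  \draw[very thick] #1;
  \draw[very thick,dashed,blue] #2;
  \foreach \pt in {x,p,q,y,w,z,u} {\fill (\pt) circle (2.2pt);}
  \node[below] at (x) {$x$};      \node[below] at (p) {$x+g$};
  \node[below] at (q) {$x+r$};    \node[above left] at (y) {$y$};
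  \node[below right] at (w) {$w$};\node[above] at (z) {$z$};
  \node[above] at (u) {$z+g$};    \node at (1,-0.9) {#3};
\end{tikzpicture}}

\title{Decomposition of $5$-regular graphs containing special spanning Cayley graphs into paths of length~$5$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $P_\ell$-decomposition splits the edges of a graph into paths of length~$\ell$.
According to a conjecture of Favaron, Genest, and Kouider (2010), a perfect matching in a $(2k+1)$-regular graph guarantees a $P_{2k+1}$-decomposition.
In 2020, Botler and Hoffmann proved this for $5$-regular graphs that contain a spanning $4$-regular Cayley graph given by two commuting elements, through a long analysis of extremal decompositions into trails.
We give a short, self-contained proof of their theorem.
A parity rule yields an explicit decomposition into trails, and one round of edge exchanges turns all of them into paths.

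\smallskip
\noindent\textbf{keywords:} Path decomposition, Regular graph, Perfect matching, Cayley graph.
\end{abstract}

\section{Introduction}\label{sec:introduction}

We consider finite graphs without loops or parallel edges.
To \emph{decompose} a graph is to partition its edge set into subgraphs.
When each of them is a path with $\ell$ edges, we speak of a \emph{$P_\ell$-decomposition}.
The cubic graphs with a $P_3$-decomposition are exactly those with a perfect matching, as Kotzig~\cite{Ko57} showed in 1957 (see also~\cite{BoFo83}).
In 2010, Favaron, Genest, and Kouider~\cite{FaGeKo10} predicted that a perfect matching is sufficient in every odd degree.

\begin{conjecture}[Favaron--Genest--Kouider, 2010]\label{conj:favaron}
Every $(2k+1)$-regular graph with a perfect matching has a $P_{2k+1}$-decomposition.
\end{conjecture}

Several cases are known in which short cycles are restricted.
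For $k=2$, the conjecture was proved in~\cite{FaGeKo10} when there is no $4$-cycle, by Botler, Mota, and Wakabayashi~\cite{BoMoWa15} in 2015 when there is no triangle, and by Chu, Fan, Hong, and Zhou~\cite{ChFaHoZh24} in 2024 when no triangle meets a $4$-cycle.
For general $k$, Botler, Mota, Oshiro, and Wakabayashi~\cite{BoMoOsWa17} settled the graphs of girth at least~$2k$.

In 2020, Botler and Hoffmann~\cite{BoHo20} treated a class in which triangles and $4$-cycles may overlap.
Let $\Gamma$ be a finite group, written additively but not necessarily abelian, and let $g,r\in\Gamma$ satisfy
\[
0\notin\{g,r,2g,2r\},\qquad g\notin\{r,-r\},\qquad g+r=r+g.
\]
Joining each $v\in\Gamma$ to $v\pm g$ and $v\pm r$ gives a $4$-regular \emph{Cayley graph}, which may be disconnected.
A \emph{$\{g,r\}$-graph} is a $5$-regular graph that contains this Cayley graph as a spanning subgraph.
The main theorem of~\cite{BoHo20} states that all $\{g,r\}$-graphs have $P_5$-decompositions.
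Its proof minimizes the number of non-paths in two successive classes of trail decompositions.
It keeps track of four types of trails, of the end edges available at each vertex, and of closed and open chains of non-paths.

In this paper we prove the same theorem (Theorem~\ref{thm:main}) by a direct construction.
We first adjust the generators (Section~\ref{sec:frames}), and then write down the decomposition in two steps (Section~\ref{sec:5-regular}).
No earlier result is needed.

Several ingredients come from~\cite{BoHo20}, which in turn follows the strategy of~\cite{BoMoWa15}.
These are the starting trails and the count of their ends \cite[Proposition~10 and Lemma~6]{BoHo20}, and the replacement of $r$ by $-r$, with $K_{4,4}$ as the exceptional case \cite[Corollary~12.1 and Theorem~7]{BoHo20}.
Our local moves also occur among the exchanges in \cite[Lemma~8 and Claims~11.2 and~12.5]{BoHo20}.
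What is new is that, for suitable generators, a parity rule decides in advance where each move is made, and the moves do not obstruct one another.
This removes the extremal arguments, their invariants, and the analysis of chains.

\bigskip\noindent
\textbf{Notation.}
A \emph{trail} of length $\ell$ is a walk $(a_0,\ldots,a_\ell)$ with no repeated edge, and we identify it with its reverse.
Its \emph{ends} are $a_0$ and $a_\ell$, and $a_1,\ldots,a_{\ell-1}$ are its \emph{inner vertices}.
It is a \emph{path} if $a_0,\ldots,a_\ell$ are distinct.
Throughout, $G$ is a $5$-regular graph with a perfect matching~$M$, and $v'$ is the vertex matched to $v$ by~$M$.

\section{$5$-regular graphs with commuting permutations}\label{sec:frames}

We want to change the generators on each component of $G-M$ separately, so we keep only the following part of the group structure.

\begin{defi}\label{def:frame}
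A \emph{frame} of $(G,M)$ is a pair of commuting permutations of $V(G)$, written $v\mapsto v+g$ and $v\mapsto v+r$, such that
\[
N_G(v)=\{v+g,\ v-g,\ v+r,\ v-r,\ v'\}\qquad\text{for every } v\in V(G).
\]
\end{defi}

Here $v+ig+jr$, for $i,j\in\Z$, is the image of $v$ under the $i$th power of the first permutation and the $j$th power of the second.
We constantly use that the five listed neighbors are distinct and differ from~$v$; in particular, $v+2g\neq v$.
The edges $v(v+g)$ are called \emph{green} and the edges $v(v+r)$ \emph{red}.
The component of $G-M$ containing $v$ has vertex set $\{v+ig+jr\colon i,j\in\Z\}$.
Given a frame, put
\[
B=\{x\in V(G)\colon x'=x+g+r\}.
\]

\begin{lemma}\label{lemma:frame}
If $(G,M)$ has a frame, then it has one for which
\begin{enumerate}[\rm(a)]
\item no edge of $M$ has both ends in $B$; and
\item $B$ contains no green cycle $\{v+ig\colon i\in\Z\}$.
\end{enumerate}
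\end{lemma}

\begin{proof}
If $x\in B$, then $x$ and $x'$ lie in the same component of $G-M$.
Hence we may arrange (a) and (b) on one component $H$ at a time.

If (a) fails on $H$, then $v+2g+2r=v$ for some $v\in V(H)$, and by commutativity for all $v\in V(H)$.
Replace $r$ by $-r$ on $H$.
If (a) fails again, then $v+2g\pm2r=v$ for both signs and all $v\in V(H)$, which gives $N_H(v+g\pm r)=N_H(v)$.
Thus the four vertices $v\pm g$, $v\pm r$ have the same four neighbors in $H$, and so $H$ is $K_{4,4}$.
Any edge of $M$ with both ends in $H$ lies within one side of $H$.
We can therefore label $V(H)$ by $\Z_8$ so that the sides are the even and the odd residues, and all such edges are among $\{0,2\}$, $\{4,6\}$, $\{1,3\}$, $\{5,7\}$.
Use $v\mapsto v+1$ and $v\mapsto v+3$ as the frame on $H$.
Since $v'\neq v+4$, no vertex of $H$ is now in $B$.

So we may assume (a).
A green cycle $\{u+ig\colon i\in\Z\}$ and a red cycle $\{v+jr\colon j\in\Z\}$ of $H$ always share a vertex $w$, because $v=u+ig+jr$ for some $i$ and $j$.
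If both cycles were contained in $B$, then $w-r$ and $(w-r)'=w+g$ would both be in $B$, contrary to (a).
Hence, if (b) fails on $H$, it suffices to interchange $g$ and $r$ on $H$, which does not change~$B$.
\end{proof}

\section{$5$-regular graphs that contain Cayley graphs}\label{sec:5-regular}

The natural trail through an edge $xy\in M$ is $(x+g+r,\,x+g,\,x,\,y,\,y+g,\,y+g+r)$, but it contains a triangle when $x\in B$.
We split $B$ into two parts.
The first part is dealt with in the definition of our trails (Proposition~\ref{prop:trails}), and the second by an exchange of edges (Theorem~\ref{thm:frame}).

Fix a frame as in Lemma~\ref{lemma:frame}.
By (b), each $x\in B$ has a least $j\geq1$ with $x+jg\notin B$.
Put $x$ in $B_1$ if this $j$ is odd, and in $B_2$ if it is even.
Then
\begin{equation}\label{eq:parity}
\text{for every } x\in B,\qquad x\in B_2\iff x+g\in B_1.
\end{equation}

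\subsection{Trail decompositions}

For $v\in V(G)$, define
\[
t(v)=\begin{cases}v+g+r=v'&\text{if } v\in B_1,\\ v+r&\text{otherwise,}\end{cases}
\qquad\text{and}\qquad
Q_v=\big(v,\ v+g,\ t(v+g)\big).
\]
By (a), we may write each edge of $M$ as $xy$ with $y\notin B$.
We assign to it the walk
\begin{equation}\label{eq:trails}
T_x=T_y=
\begin{cases}
\big(t(x+g),\ x+g,\ x,\ y,\ y+g,\ t(y+g)\big)&\text{if } x\notin B_1,\\[2pt]
\big(x+r,\ x,\ x+g,\ y,\ y+g,\ t(y+g)\big)&\text{if } x\in B_1.
\end{cases}
\end{equation}
Let $\D$ be the family of these $|M|$ walks.

\begin{proposition}\label{prop:trails}
The family $\D$ decomposes $G$ into trails of length $5$, and $T_v$ contains $Q_v$ for every $v$.
The trail assigned to $xy$ is a path unless $x\in B_2$.
In that case, its only repeated vertex is $t(x+g)=y+g$.
\end{proposition}

\begin{proof}
The walks $Q_v$ use every green edge once and every edge $u\,t(u)$ once.
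They leave exactly one edge uncovered for each $xy\in M$, namely $xy$ itself if $x\notin B_1$, and the red edge $x(x+r)$ if $x\in B_1$.
The walk $T_x$ consists of this edge, $Q_x$, and $Q_y$; for $x\in B_1$, note that $x+g\notin B_1$ by~\eqref{eq:parity}, so that $Q_x=(x,x+g,y)$.
This proves the first sentence.

Every vertex has odd degree, and hence is an end of some non-closed trail of $\D$.
As $|\D|=|V(G)|/2$, no trail of $\D$ is closed.
The inner vertices $x$, $y$, $x+g$, $y+g$ of $T_x$ are distinct, because $xy$ is not green.
It remains to compare the ends with the inner vertices.

We claim that
\begin{equation}\label{eq:ends}
\text{if } u\notin B,\quad\text{then}\quad t(u+g)\notin\{u,\ u+g,\ u',\ u'+g\}.
\end{equation}
The first two vertices are excluded because $Q_u$ is a trail in a simple graph.
If $u+g\notin B_1$, then $t(u+g)=u+g+r$.
This differs from $u'$ since $u\notin B$, and from $u'+g$ since $u'\neq u+r$.
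If $u+g\in B_1$, then $t(u+g)=(u+g)'=u+2g+r$.
This differs from $u'$ since $M$ is a matching, and from $u'+g$ since $u\notin B$.

By~\eqref{eq:ends}, the end $t(y+g)$ is never an inner vertex of $T_x$, and neither is the other end when $x\notin B$.
If $x\in B_1$, the other end is $x+r$, which differs from $x$, from $x+g$, from $y=(x+r)+g$, and from $y+g=(x+r)+2g$.
If $x\in B_2$, then $x+g\in B_1$ by~\eqref{eq:parity}, and the other end is $t(x+g)=x+2g+r=y+g$.
\end{proof}

\subsection{Path decompositions}

Each trail $T_x$ with $x\in B_2$ will now pass one occurrence of its repeated vertex to the trail $T_{x+r}$.

\begin{theorem}\label{thm:frame}
If $(G,M)$ has a frame, then $G$ has a $P_5$-decomposition.
\end{theorem}

\begin{proof}
Take the frame and the decomposition $\D$ above.
Let $x\in B_2$, and put
\[
y=x'=x+g+r,\qquad w=y+g,\qquad z=y+r,\qquad S=T_{x+r}.
\]
By~\eqref{eq:parity}, we have $x+g\in B_1$, and so $(x+g)'=w$.
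By (a), neither $y$ nor $w$ is in $B$.
Therefore $t(y)=z$ and $t(w)=w+r=z+g$, that is,
\[
T_x=(w,\ x+g,\ x,\ y,\ w,\ z+g)\qquad\text{and}\qquad S\text{ contains }Q_{x+r}=(x+r,\ y,\ z).
\]
We need three facts.
\begin{enumerate}[(i)]
\item \emph{The vertex $z$ is not in $T_x$.}
Indeed, $z=y+r$ differs from $y$, from $z+g$, and from the neighbors $w=y+g$, $x+g=y-r$, and $x=y'$ of $y$.

\item \emph{The vertex $w$ is not in $S$.}
Three edges at $w$ lie in $T_x$, and the other two lie in $T_{x+g}$, of which $w=(x+g)'$ is an inner vertex.
We have $S\neq T_x$ by (i).
Also $S\neq T_{x+g}$, because $x+r$ is neither $x+g$ nor $w=(x+r)+2g$.

\item \emph{The trail $S$ is a path.}
Otherwise, by Proposition~\ref{prop:trails}, there is $u\in B_2$ with $x+r=u$ or $x+r=u'=u+g+r$.
Then $u+g$ equals $y$ or $x$, respectively.
But $u+g\in B_1$ by~\eqref{eq:parity}, whereas $x,y\notin B_1$.
\end{enumerate}

The \emph{exchange at $x$} replaces $z$ by $w$ in $S$, and gives the released edges to $T_x$ (see Figure~\ref{fig:exchange}).
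By~\eqref{eq:trails}, it takes one of two forms.
\begin{itemize}
\item If $x+r\notin B_1$, then $z$ is an end of $S$.
So $S$ trades $yz$ for $yw$, and $T_x$ becomes
\[(z,\ y,\ x,\ x+g,\ w,\ z+g).\]
\item If $x+r\in B_1$, then $(x+r)'=z$, and $S$ contains $(y,z,z+g)$.
So $S$ trades these two edges for those of $(y,w,z+g)$, and $T_x$ becomes
\[(z+g,\ z,\ y,\ x,\ x+g,\ w).\]
\end{itemize}
In both cases $T_x$ becomes a path of length $5$, by (i) and Proposition~\ref{prop:trails}.

Perform the exchanges at all $x\in B_2$ at once.
By (iii), each non-path of $\D$ takes part only in its own exchange.
A path $T_v\in\D$ takes part in at most two, those at $v-r$ and $v'-r$, which replace the last vertices of $Q_v$ and $Q_{v'}$.
By~\eqref{eq:trails}, these two vertices are distinct and not consecutive on $T_v$, so the two exchanges involve different edges.
The inserted vertices lie outside $T_v$ by (ii), and they are distinct because $w=x+2g+r$ determines $x$.
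Hence $T_v$ remains a path of length $5$, and we obtain a $P_5$-decomposition of~$G$.
\end{proof}

\begin{figure}[ht]
\centering
\panel{(w)--(p)--(x)--(y)--(w)--(u)}{(q)--(y)--(z)}{before}\hspace{1mm}%
\panel{(z)--(y)--(x)--(p)--(w)--(u)}{(q)--(y)--(w)}{after}\hfill
\panel{(w)--(p)--(x)--(y)--(w)--(u)}{(q)--(y)--(z)--(u)}{before}\hspace{1mm}%
\panel{(u)--(z)--(y)--(x)--(p)--(w)}{(q)--(y)--(w)--(u)}{after}
\caption{The exchange at $x$ when $x+r\notin B_1$ (left) and when $x+r\in B_1$ (right).
The trail $T_x$ is solid, and the relevant part of $S$ is dashed.
Adding $g$ moves right, adding $r$ moves up, and the diagonal edges belong to $M$.}
\label{fig:exchange}
\end{figure}

In a $\{g,r\}$-graph, the edges outside the Cayley graph form a perfect matching, and the translations by $g$ and by $r$ form a frame.
Thus Theorem~\ref{thm:frame} contains the main theorem of~\cite{BoHo20}.

\begin{theorem}[Botler--Hoffmann, 2020]\label{thm:main}
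All $\{g,r\}$-graphs have $P_5$-decompositions.
\end{theorem}

\section{Conclusion and future work}\label{sec:concluding}

We have proved Conjecture~\ref{conj:favaron} for $\{g,r\}$-graphs by an explicit construction.
Since only a frame is used, the components of $G-M$ may even be Cayley graphs of different groups, each given by its own commuting pair.
The construction also shows that, for the frame of Lemma~\ref{lemma:frame}, every edge of $M$ with no end in $B$ is the middle edge of its path.

By Petersen's theorem~\cite{Pe1891}, every $4$-regular graph splits into two $2$-factors.
Orienting their cycles gives two permutations that satisfy Definition~\ref{def:frame}, except that they need not commute.
The case $k=2$ of Conjecture~\ref{conj:favaron} thus amounts to removing commutativity from Theorem~\ref{thm:frame}.
Our argument does not do this, since it relies on the squares $v,\ v+g,\ v+g+r,\ v+r$.
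A more accessible question may be whether a similar parity rule works for $7$-regular graphs with three commuting permutations.

\end{document}
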